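\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{hypothesis}{Hypothesis}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{Flag-Transitive Generalised Hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that every finite thick generalised hexagon with a flag-transitive automorphism group is classical. We prove this whenever the two parameters of the hexagon are powers of a common integer, which covers every order for which a hexagon is known. For arbitrary order we show that the group is almost simple, and that a counterexample must satisfy one of two explicit arithmetic conditions.
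\end{abstract}

\section{Background definitions and main results}

A {\it generalised hexagon} is a point-line geometry whose incidence graph has diameter $6$ and girth $12$. It has {\it order} $(s,t)$ if each line has $s+1$ points and each point is on $t+1$ lines, and it is then {\it thick} if $s,t\geq2$. A {\it flag} is an incident point-line pair. The {\it classical} hexagons are the buildings of $G_2(q)$ and ${}^3D_4(q)$. They have orders $(q,q)$, $(q^3,q)$ and $(q,q^3)$. All groups and geometries in this paper are finite.

The classification of flag-transitive generalised polygons is Problem 7 in \cite[Appendix E]{vm}. For hexagons the conjecture is that only the classical examples occur (see \cite{svm}). Buekenhout and Van Maldeghem proved it for distance-transitive groups \cite{bvm2}, and later work has assumed primitivity. Schneider and Van Maldeghem \cite{svm} showed that a flag-transitive group which is primitive on points and lines is almost simple of Lie type. Bamberg, Glasby, Popiel, Praeger and Schneider \cite{bgpps} obtained the same conclusion from point-primitivity alone, and some families of primitive groups are excluded in \cite{mp,gpp}. For quadrangles, the flag-transitive case with primitivity on points and lines has recently been settled by Burness, Feng and Lu \cite{bfl}.

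We make no assumption of primitivity. Our main result is the following:

\begin{theorema}
Suppose that $G$ acts flag-transitively on a thick generalised hexagon $\Gamma$ of order $(s,t)$, where $s$ and $t$ are powers of a common integer. Then $\Gamma$ is classical.
\end{theorema}

The common integer need not be a prime power. Thus the conjecture holds for all orders $(s,s)$, $(s,s^3)$ and $(s^3,s)$, and also whenever $s$ and $t$ are powers of the same prime.

We deduce Theorem A from a result for arbitrary order. It is known that $st$ is a square \cite{fh}, and that $s\leq t^3$ and $t\leq s^3$ \cite{hr}. Put
$$u=\sqrt{st},\qquad \theta=(s+1)(t+1),\qquad \Phi=u^4+u^2+1,$$
so that $\Gamma$ has $\theta\Phi$ flags. We write $k_p$ for the largest power of a prime $p$ dividing an integer $k$.

\begin{theoremb}
Suppose that $G$ is a flag-transitive automorphism group of a thick generalised hexagon $\Gamma$ of order $(s,t)$. Then $G$ is almost simple. If $\Gamma$ is not classical then the socle of $G$ is of Lie type in characteristic $p\geq7$, where $p$ divides $\Phi$, and one of the following holds:
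\begin{itemize}
\item[(i)] $p$ divides $\theta$, and $\max(\theta_p,\Phi_p)>u$;
\item[(ii)] $p$ divides $(s-1)(t-1)$, and either $\Phi_p>u+\sqrt u+1$ or $\gcd(s,t)=1$.
\end{itemize}
\end{theoremb}

We have not been able to exclude (i) and (ii), so the conjecture remains open for orders which admit such a prime $p$. No hexagon of such an order is known. Both theorems depend on the Classification of Finite Simple Groups.

\section{Overview of proof}

The method comes from Gill's work on transitive projective planes \cite{gill}. Suppose that $g$ lies in a transitive group of degree $v$ and fixes $d_g$ points. If $g$ has $n_g$ conjugates, of which $r_g$ fix a given point, then
\begin{equation}\label{e:gill}
n_gd_g=vr_g.
\end{equation}
Gill takes $g$ in a small class of involutions, reads off $d_g$ from the geometry, and compares the result with the factorisation $u^4+u^2+1=(u^2+u+1)(u^2-u+1)$. The same number $\Phi$ appears in a hexagon. We apply (\ref{e:gill}) to $3$-cycles and root elements. We also extend it to elements without fixed points, by counting walks from a point to its image. Bounds on $d_g$ are used in a related way for quadrangles in \cite{bpp,bfl}.

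The framework for our analysis is proved in Section \ref{s:frame}:

\begin{theorem}\label{t:frame}
A flag-transitive automorphism group of a thick generalised hexagon is almost simple.
\end{theorem}

Section \ref{s:basic} collects further lemmas, and Section \ref{s:alt} excludes alternating and sporadic socles. For a socle $T$ of Lie type in characteristic $p$, we consider a Sylow $p$-subgroup $P$ of a flag-stabiliser in $T$. Its normaliser is flag-transitive on its fixed structure. This leaves only a few possibilities, which are examined in Sections \ref{s:sylow} to \ref{s:trivial}. Theorem A is deduced in Section \ref{s:A}.

\section{Framework results}\label{s:frame}

Throughout, $G$ is a flag-transitive automorphism group of a thick hexagon $\Gamma$ of order $(s,t)$. We fix a flag $(x,L)$, with $x$ a point, and write $B$ for its stabiliser. By connectivity $G=\langle G_x,G_L\rangle$. Points and lines are called {\it vertices}, and distances are measured in the incidence graph. There are $v=(s+1)\Phi$ points and $b=(t+1)\Phi$ lines.

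For $w=\pm u$ put
$$A_w=w^2-w+1,\qquad \lambda_w=s+t+w=\theta-A_w.$$
Also put $A=A_u$ and $m=\lambda_u\lambda_{-u}=s^2+st+t^2$. Then $\Phi=A_uA_{-u}$, and the two factors are odd and coprime. Every prime divisor of $\Phi$ is $3$ or is congruent to $1$ modulo $3$, and $9\nmid\Phi$. Note that $\theta\geq(u+1)^2$.

\subsection{Fixed structures and short relations}

We write $\Fix H$ for the subgraph of vertices fixed by $H$. Subhexagons need not be thick.

\begin{lemma}[{\cite[Sections 1.5, 1.6]{vm}, \cite{thas}}]\label{l:fix}
Let $H\leq G$.
\begin{itemize}
\item[(a)] If $H$ fixes two vertices at distance $1,\dots,5$, in particular if it fixes a point and a line, then it fixes a flag. In that case $\Fix H$ is a tree or a subhexagon.
\item[(b)] A subhexagon is of one of two kinds. A {\rm regular} one has an order $(s_1,t_1)$. It is thick, or an ordinary hexagon, or the double of a projective plane of order $n$, in which case $\{s_1,t_1\}=\{n,1\}$. An {\rm irregular} one arises from $K_{s_1+1,t_1+1}$, where $s_1\leq s$, $t_1\leq t$ and $s_1t_1>1$, by dividing each edge into three. It has $(s_1+1)(t_1+2)$ points and $(t_1+1)(s_1+2)$ lines.
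\item[(c)] A proper regular subhexagon satisfies $s_1t_1\leq u$.
\end{itemize}
\end{lemma}

By (b), a subhexagon is regular if it has two vertices of valency at least $3$ at distance $1$ or $2$. Call an element {\it planar} if its fixed structure is a subhexagon. By (b) and (c), a non-trivial planar element fixes at most $v/A$ points and at most $b/A$ lines.

\begin{lemma}\label{l:girth}
\begin{itemize}
\item[(a)] If $g_i\in G_x\setminus B$ and $h_i\in G_L\setminus B$ satisfy $g_1h_1\cdots g_kh_k\in B$, then $k\geq6$.
\item[(b)] Let $y,y'$ be distinct neighbours of a vertex $z$. If $g_i\in G_y\setminus G_z$ and $h_i\in G_{y'}\setminus G_z$ satisfy $g_1h_1\cdots g_kh_k=1$, then $k\geq3$.
\end{itemize}
\end{lemma}
\begin{proof}
The relation gives a closed walk without backtracking, of length $2k$ in (a) and $4k$ in (b).
\end{proof}

In particular such elements cannot commute; compare \cite[Lemma 3.2]{svm}.

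\subsection{Counting conjugates}

Let $D_i$ be the matrix of the relation ``at distance $2i$'' on points, and put $M=D_1+(t+1)I$. The entries of $M^k$ count walks of length $2k$. The eigenvalues of $M$ are $\theta$, which is simple, $\lambda_u$, $\lambda_{-u}$ and $0$ \cite{fh}. Since $D_1^2=D_2+(s-1)D_1+s(t+1)I$, we have
\begin{equation}\label{e:poly}
(M-\lambda_u)(M-\lambda_{-u})=D_2-(s-1)D_1+(s^2-s+1)I.
\end{equation}
Taking traces shows that $M$ has nullity $s^3\Phi/m$. These facts also hold for a regular subhexagon, with its own parameters.

Let $\chi_w$ be the character of $G$ on the $\lambda_w$-eigenspace. It is integer-valued, and $\gcd(s,t)$ divides $\lambda_{\pm u}$. Hence, as in \cite{ttvm},
\begin{equation}\label{e:benson}
\tr(gM)\equiv1\pmod{\gcd(s,t)}\qquad\text{for all }g\in G.
\end{equation}
We write $n_g$ for the size of the $G$-class of $g$.

\begin{lemma}\label{l:count}
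For $g\in G$ and $k\geq1$, the number $\theta\Phi$ divides $n_g\tr(gM^k)$.
\end{lemma}
\begin{proof}
The product counts the pairs consisting of a conjugate $h$ of $g$ and a walk of length $2k$ from some point $y$ to $y^h$. Each flag is the first edge of the walk in equally many pairs.
\end{proof}

To evaluate the traces we use the Brauer construction \cite{broue}. Ishida \cite{ishida} has recently used an equality of the following kind for strongly regular graphs.

\begin{lemma}\label{l:brauer}
Let $g$ be an $\ell$-element, where $\ell$ is prime. Let $M_g$ be the matrix, indexed by the fixed points of $g$, which counts the fixed lines through two points. Let $\rho$ be a residue modulo $\ell$. Then the trace of $g$ on the sum of the eigenspaces of $M$ with eigenvalue congruent to $\rho$ equals the algebraic multiplicity of $\rho$ as an eigenvalue of $M_g$ modulo $\ell$. In particular this trace is $0$ if $\rho\neq0$ and $g$ fixes no flag.
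\end{lemma}
\begin{proof}
The projection onto this sum is a polynomial in $M$ over the $\ell$-adic integers. It therefore cuts out a direct summand of the $\ell$-adic permutation module on points. Such a summand is a permutation module for $\langle g\rangle$, so the trace of $g$ on it is the dimension of its Brauer quotient. The Brauer quotient of the whole module has the fixed points as a basis, and $M$ induces $M_g$ on it.
\end{proof}

\begin{corollary}\label{c:div}
Let $g$ be an $\ell$-element which fixes no flag.
\begin{itemize}
\item[(a)] If $\ell\mid A_w$ and $\ell\mid\theta$, then $A_{-w}$ divides $n_g$.
\item[(b)] If $\ell\mid A_w$ and $\ell\nmid\theta$, then $\tr(gM(M-\lambda_{-w}))=A_w(\theta+2w)$. Moreover $n_g$ is an integer multiple of $\theta A_{-w}/(\theta+2w)$, and this number exceeds $A$.
\item[(c)] If $\ell\mid\theta$ and $\ell\nmid2u\Phi$, then $\tr(gM)=\theta$ and $\Phi$ divides $n_g$.
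\end{itemize}
\end{corollary}
\begin{proof}
We use Lemmas \ref{l:count} and \ref{l:brauer}. In (a) we have $\chi_{-w}(g)=0$, so $\tr(gM(M-\lambda_w))=\theta A_w$. In (b) we have $1+\chi_w(g)=0$, so the trace is $\theta A_{-w}-2w\lambda_w=A_w(\theta+2w)$. The inequality is clear for $w=-u$, and for $w=u$ it reduces to $\theta>A$. In (c) we have $\chi_u(g)=\chi_{-u}(g)=0$.
\end{proof}

\begin{lemma}\label{l:inv}
Suppose that $z^2=1$ and that $z$ fixes $f_P$ points, $f_L$ lines and $f_F$ flags. Put $\zeta=\chi_u(z)+\chi_{-u}(z)$. Then
\begin{equation}\label{e:inv}
m\zeta=(s^2-1)(t^2-1)+(t^2-1)f_P+(s^2-1)f_L+f_F.
\end{equation}
Moreover every involution fixes a flag.
\end{lemma}
\begin{proof}
If a point is at distance $2$ or $4$ from its image then $z$ fixes the midpoint. Hence
$$\tr(zD_1)=(s+1)f_L-f_F,\qquad \tr(zD_2)=s\big((t+1)f_P-f_F\big).$$
Multiply (\ref{e:poly}) by $z$ and take traces. The left side gives $\Phi+m(f_P-1-\zeta)$, and (\ref{e:inv}) follows since $\Phi-m=(s^2-1)(t^2-1)$.

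If $s$ and $t$ are even then the number of flags is odd. Otherwise $\lambda_{\pm u}$ are precisely the odd eigenvalues of $M$. Since $\zeta>0$, Lemma \ref{l:brauer} shows that $z$ fixes a flag.
\end{proof}

\subsection{Proof of Theorem \ref{t:frame}}

Suppose first that $N\neq1$ is an elementary abelian normal $\ell$-subgroup of $G$. If $N_x$ moved $L$ then so would $N_y$ for each point $y$ on $L$, contrary to Lemma \ref{l:girth}(b). Thus $N_x\leq N_L$, and dually $N_L\leq N_x$. So $N$ is semiregular on vertices, and $\ell$ is odd by Lemma \ref{l:inv}.

Let $1\neq g\in N$ and suppose that a point $y$ is collinear with $y^g$. Some line through $y$ contains neither $y^g$ nor $y^{g^{-1}}$, and it contains $y^h$ for a $G_y$-conjugate $h$ of $g$. Then $y,y^g,y^{gh},y^h$ is a quadrangle, which is impossible. Hence $\tr(gM)=0$. By (\ref{e:benson}), $s$ and $t$ are coprime. They are therefore squares, and so $3\nmid\theta$ and $u\geq6$.

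Since $\ell$ divides $v$ and $b$, it does not divide $u$. Corollary \ref{c:div}(c) now shows that $\ell$ divides $A_w$ for some $w$. If $\ell$ divided both $s+1$ and $t+1$ we would have $\Phi\equiv3\pmod\ell$ and so $3\mid\theta$. Thus $|N|$ divides $A_w$.

By Corollary \ref{c:div}, $|N|-1$ is an integer multiple of a number $\nu\geq A$, where $\nu$ is $A_{-w}$ or $\theta A_{-w}/(\theta+2w)$. As $A_{-u}<2A$, this forces $w=-u$ and $\nu=|N|-1=u^2+u$. The first value of $\nu$ is odd. The second gives $\theta(2u-1)=2u^2(u+1)$, contrary to $\theta\geq(u+1)^2$.

So the socle of $G$ is a product of non-abelian simple groups $T_i$. Suppose that there are at least two. We adapt the argument of \cite[Section 3]{gill}, which goes back to \cite{cp,camina}. For adjacent vertices $y,z$, say that $T_i$ is {\it active} at $(y,z)$ if $(T_i)_y$ moves $z$. Each $T_i$ contains an involution, which fixes a flag, so by connectivity each $T_i$ is active somewhere.

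By duality we may assume that some factor is active at $(x,L)$. Then some factor is active at $(y,L')$ for each point $y$ and each line $L'$ through it. By Lemma \ref{l:girth}(b) this factor is unique and depends only on $L'$. Call it the {\it colour} of $L'$. If $T_j$ is not the colour of $L'$, then Lemma \ref{l:girth}(a) shows that $T_j$ is not active at $(L',y)$ either, so $(T_j)_y=(T_j)_{L'}$.

It follows that at least two colours occur. By connectivity and flag-transitivity at least two occur at each point, and those at a given point occur equally often. Let $T_1$ be the colour of $L$. Then $H=(T_1)_x\neq1$ fixes every vertex which can be reached from $x$ without using a line of colour $T_1$. So $\Fix H$ is a subhexagon of order $(s,t_1)$ with $t_1+1\geq(t+1)/2$.

Lemma \ref{l:fix}(c) gives $st_1^2\leq t\leq2t_1+1$, so $t_1=1$ and $s\leq t\leq3$. As $H$ cannot fix exactly two of three lines, we have $s=t=3$. Now an element of prime order at least $5$ fixes no vertex, and $v=364$. So no such prime divides $|G|$ twice. But two colours are isomorphic simple groups, and this contradicts Burnside's $p^aq^b$ theorem. \qed

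\section{Basic results and notation}\label{s:basic}

\subsection{Hexagon results}

The first lemma is the Frattini argument, together with Lemma \ref{l:fix}. A single flag counts as a star.

\begin{lemma}\label{l:frattini}
Let $H\leq B$, and suppose that each $G$-conjugate of $H$ in $B$ is $B$-conjugate to $H$. Then $N_G(H)$ is flag-transitive on $\Fix H$, which is a star or a regular subhexagon.
\end{lemma}

A flag-transitive group on the double of a plane has a subgroup of index $2$ which is a flag-transitive collineation group of the plane. Such groups are described by Kantor's theorem.

\begin{lemma}[\cite{kantor}]\label{l:kantor}
A flag-transitive collineation group of a projective plane of order $n$ either has socle $PSL(3,n)$, or is a Frobenius group of odd order $(n^2+n+1)(n+1)$ with $n^2+n+1$ prime.
\end{lemma}

The next lemma takes the place of Baer's theorem on involutions of planes.

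\begin{lemma}\label{l:baer}
Let $z$ be a planar involution, with parameters $s_1,t_1$ as in Lemma \ref{l:fix}.
\begin{itemize}
\item[(a)] $\gcd(s,t)^2$ divides $(s_1t_1)^3$ if $\Fix z$ is regular, and divides $s_1t_1$ otherwise.
\item[(b)] If $s,t$ are odd and $\Fix z$ is regular, then $s_1<s$ and $t_1<t$.
\item[(c)] If $\Fix z$ has order $(n,1)$, where $n\geq1$, then $t$ is odd and $n=t^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By (\ref{e:inv}), $\gcd(s,t)^2$ divides $1-f_P-f_L+f_F$, which has the stated values.

(b) Suppose that $t_1=t$, and let $\Phi_1,m_1$ be the values of $\Phi,m$ for $\Fix z$. By Lemma \ref{l:brauer}, $\zeta$ has the same value for $z$ as for the identity automorphism of $\Fix z$. Subtracting the two instances of (\ref{e:inv}) and dividing by $s-s_1$ gives
$$(s+s_1+t)\zeta=(s+s_1)(t^2-1+f_L).$$
The dual of the nullity formula gives $f_L-1-\zeta=t^3\Phi_1/m_1$. It follows that
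$$(s+s_1+t)t^3\Phi_1/m_1<tf_L=t(t+1)\Phi_1.$$
But $s\geq s_1^2t$ by Lemma \ref{l:fix}(c), and for $t\geq3$ we have
$$(s_1^2t+s_1+t)t^2-(t+1)m_1=s_1^2(t^3-t-1)-s_1t-t^2>0.$$
This is a contradiction. The case $s_1=s$ is dual.

(c) Clearly $t$ is odd, and Lemma \ref{l:brauer} gives $\zeta=2n(n+1)$. Then (\ref{e:inv}) becomes
$$(t^2+1)(s^2+n^3)=2stn(n+1).$$
The discriminant in $s$ is $4n^2(t^2n-1)(n-t^2)$, so $n\geq t^2$.

Now consider the matrix, indexed by lines, with entry $(-1/t)^i$ for lines at distance $2i$. It is a positive multiple of the projection onto the kernel of the dual of $M$, so it is positive semidefinite. The fixed lines form the incidence graph of a plane of order $n$. On the $\sqrt n$-eigenspace of that graph the distance matrices act as $1,\sqrt n,-1,-\sqrt n$. Hence $(1-t^{-2})(1-\sqrt n/t)\geq0$, and $n\leq t^2$.
\end{proof}

\begin{lemma}\label{l:small}
\begin{itemize}
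\item[(a)] A prime dividing $|G|$ divides $\theta\Phi$ or is at most $\max(s,t)$.
\item[(b)] If $u\geq3$ then $|G|$ has at least two prime divisors congruent to $1$ modulo $3$.
\item[(c)] If $\Phi$ divides $3\cdot7^4\cdot13^2\cdot19$ then $u\leq4$.
\end{itemize}
\end{lemma}
\begin{proof}
An element of any other prime order fixes a flag, and hence every vertex. This proves (a). For $u\geq3$ each of $A_{\pm u}$ has a prime divisor greater than $3$, which proves (b).

In (c), if $u\geq3$ then one of $A_{\pm u}$ has only one such prime divisor. Writing it as $k^2+k+1$, we find that $k\in\{2,3,4,7,18,22\}$. The other factor is the value at $k-1$ or $k+1$. The values at $5,6,8,17,19,21,23$ are $31,43,73,307,381,463,553$, and none of these is allowed.
\end{proof}

\subsection{Group theory results and notation}\label{s:lie}

Let $T$ be the socle of $G$, and put $T_B=T\cap B$. In this subsection $T$ is of Lie type in characteristic $p$. We regard $Sp(4,2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\Alt(6)$, $PSU(3,3)$ and $PSL(2,8)$, and we treat the Tits group as sporadic. The facts below are standard; see \cite[Chapters 2 and 3]{gls}, and \cite{timm} for root involutions.

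Let $U$ be a Sylow $p$-subgroup of $T$ and let $\Pi$ be the set of nodes of the Coxeter diagram. For $J\subseteq\Pi$ let $R_J\geq U$ be the parabolic subgroup whose Levi factor has type $J$, and put $U_J=O_p(R_J)$. Root groups are written $U_\alpha$.
\begin{itemize}
\item Each $U_J$ is weakly closed in $U$ with respect to $T$. The orbits of $\Aut T$ on the types $J$ have length at most $3$.
\item (Borel--Tits) If $P=O_p(N_T(P))$ then $P$ is conjugate to some $U_J$.
\item (Tits' Lemma) If $U\leq H\leq T$ then $O^{p'}(R_J)\leq H\leq R_J$ for some $J$.
\end{itemize}

Let $Z\leq Z(U)$ be a long root subgroup, with $Z=Z(U)$ for the Suzuki and Ree groups. Write $|Z|=q=p^e$. Then $R=N_T(Z)$ is parabolic, and we put $Q=O_p(R)$. Two conjugates of $Z$ are {\it opposite} if their normalisers are opposite parabolic subgroups.
\begin{itemize}
\item Distinct conjugates of $Z$ meet trivially, and $Q$ is regular on those opposite to $Z$.
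\item Two $G$-conjugates of $Z$ which are not opposite generate a $p$-group. If $p=2$ then the product of an involution from each has order at most $4$.
\item If $p=2$ then the involutions in $Z$ are conjugate. If also $q\leq4$ then opposite conjugates generate $SL(2,q)$.
\item If $p$ is odd and $T\neq PSL(2,q)$ then $Z\leq[U,U]$. If also $q=p\geq5$ then $Q$ is extraspecial with centre $Z$.
\end{itemize}

Let $c|Q|$ be the number of $G$-conjugates of $Z$. The order formulae give $c<(q/(q-1))^2$, unless $G$ interchanges long and short roots. In that case either $T=G_2(3^e)$ and $c<3$, or $T$ is $Sp(4,2^e)$ or $F_4(2^e)$, where $c<2.3$ for $q\geq8$. For $PSL(2,q)$ we have $c=(q+1)/q$.

We use (\ref{e:gill}) in the following form.

\begin{lemma}\label{l:root}
Let $Z',Z''$ be opposite conjugates of $Z$, and let $Q'=O_p(N_T(Z'))$. Suppose that $1\neq W\leq Z''$ fixes a vertex $y$. Suppose also that each non-trivial element of $W$ fixes a proportion at most $\phi$ of the vertices of the same type as $y$. Then
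$$1/\phi\leq c\kappa\,|y^{Q'}|,\qquad\text{where }\kappa=\frac{q-1}{|W|-1}.$$
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of $G$-conjugates of non-trivial elements of $W$, so $|\mathcal D|\leq c|Q|(q-1)$. By (\ref{e:gill}), at most $\phi|\mathcal D|$ of them fix $y$. The conjugates of $W$ under $Q'_y$ provide $(|W|-1)|Q|/|y^{Q'}|$ such elements.
\end{proof}

Opposite pairs will usually come from the Baer--Suzuki theorem. This states that a $p$-element of a group $H$ lies in $O_p(H)$ if it generates a $p$-group with each of its $H$-conjugates.

\subsection{Hypothesis}

Thick hexagons with $s=2$ or $t=2$ are classical \cite{ct}. From Section \ref{s:sylow} to Section \ref{s:trivial} we work under the following:

\begin{hypothesis}
\begin{enumerate}
\item $s,t\geq3$;
\item $T$ is of Lie type in characteristic $p$, and is not an alternating group;
\item $P$ is a Sylow $p$-subgroup of $T_B$, and $P\leq U$.
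\end{enumerate}
\end{hypothesis}

The first assumption gives $\Phi>\theta^2/3$. Since $T$ is normal in $G$, the indices $|T:T_x|$, $|T:T_L|$ and $|T:T_B|$ divide $v$, $b$ and $\theta\Phi$ respectively. No $p$-subgroup of $T$ of order greater than $|P|$ fixes a flag. Lemma \ref{l:frattini} applies to $P$.

\section{$T$ is alternating or sporadic}\label{s:alt}

\begin{proposition}\label{p:alt}
The socle $T$ is neither alternating nor sporadic.
\end{proposition}

Buekenhout and Van Maldeghem \cite{bvm1} showed that an almost simple group whose socle is one of the $26$ sporadic groups cannot be point-transitive on a thick hexagon. The Tits group is excluded by Lemma \ref{l:small}(a) and (b).

Suppose then that $T=\Alt(n)$, and choose such a counterexample with $\Gamma$ as small as possible. If $u\leq3$ then $5\nmid|G|$ by Lemma \ref{l:small}(a). If $u=4$ then $13$ divides $|G|$ and $11$ does not. So $u\geq5$, whence $s,t\geq3$, and $n\geq31$ by Lemma \ref{l:small}(c).

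\subsection{Case: $B$ contains no $3$-cycle}

Let $g$ be a $3$-cycle. If $g$ fixes a vertex then its fixed vertices are pairwise at distance $6$. The balls of radius $2$ around them are disjoint, so (\ref{e:gill}) gives $n_g>u^2$.

If $g$ fixes no vertex then $\tr(gM)=0$, since three pairwise collinear points lie on a line. By (\ref{e:benson}), $s$ and $t$ are coprime squares. So $3\nmid\theta$ and $3\mid\Phi$, and Corollary \ref{c:div}(b) applies.

In both cases $A<n_g$. As $\theta\leq\frac{16}7A$ and $A_{-u}\leq\frac{13}7A$, we obtain $|G:B|<5n_g^3$.

We now recall Bochert's argument. Let $\Delta$ be a base of least size for $B$ on the $n$ letters. If $|\Delta|>n/2$ then some $g_1\neq1$ in $B$ has support inside $\Delta$. Take a letter $i$ moved by $g_1$, and $g_2\neq1$ in $B$ fixing $\Delta\setminus\{i\}$ pointwise. Then $[g_1,g_2]$ is a $3$-cycle. So $|\Delta|\leq n/2$ and $|B|\leq n!/\lceil n/2\rceil!$. Hence
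$$\lceil n/2\rceil!<10\left(\frac{n(n-1)(n-2)}3\right)^3,$$
which is false for $n\geq31$.

\subsection{Case: $B$ contains a $3$-cycle}

Let $\mathcal C_y$ be the set of $3$-cycles fixing a vertex $y$. If the supports of two $3$-cycles $g,h$ share exactly one letter, then $(hg^{-1}h^{\pm1}g)^2=1$ for a suitable sign. Otherwise $[g,h]=1$ or $(gh^{\pm1})^2=1$. By Lemma \ref{l:girth}(a) and duality we may therefore assume that $\mathcal C_x\subseteq B$.

The group $E=\langle\mathcal C_x\rangle$ fixes every line through $x$. It is the direct product of the alternating groups on certain disjoint sets of size at least $3$, which we call the {\it blocks} of $x$.

Lemma \ref{l:frattini} applies to $E$. The composition factors of $N_G(E)$ are alternating or have order at most $3$. So $\Fix E$ is not a subhexagon, by Theorem \ref{t:frame}, the minimality of $\Gamma$ and Lemma \ref{l:kantor}. Thus $\Fix E$ is a star and $G_x=N_G(E)$. In particular at most two letters lie outside the blocks.

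For a line $L'$ through $x$ put $Y_{L'}=\mathcal C_{L'}\setminus\mathcal C_x$. This set is non-empty, as $E$ is not normal in $G$. By Lemma \ref{l:girth}(b), members of these sets for different lines share exactly one letter.

If a member of $Y_{L'}$ meets a block $\Delta$, then any two letters of $\Delta$ lie in a member of $Y_{L'}$. Hence each block is met by $Y_{L'}$ for at most one line $L'$. This has two consequences:
\begin{itemize}
\item There are at least $t+1$ blocks of equal size, since each $Y_{L'}$ meets a block.
\item No orbit of $\langle\mathcal C_{L'}\rangle$ contains two blocks. Otherwise some member of $Y_{L'}$ lies in their union, and so is disjoint from the members of $Y_{L''}$ for $L''\neq L'$.
\end{itemize}

By the second, two collinear points induce the same partition on the letters which lie in blocks for both. Any two points are joined by at most three collinearities, so their partitions agree outside a set of at most $8$ letters.

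Since $n\geq31$, there are nine disjoint pairs of letters each lying in a block of $x$. By the first consequence at least nine letters lie outside any one block. So there are also nine disjoint pairs none of which lies in a block. An element of $T$ taking the first nine pairs to the second nine maps $x$ to a point which contradicts the previous paragraph. This proves Proposition \ref{p:alt}.

\section{$P=U$ or $\Fix P$ is a star}\label{s:sylow}

\begin{proposition}\label{p:sylow}
If $P=U$ or $\Fix P$ is a star, then $\Gamma$ is classical.
\end{proposition}

\subsection{Case: $\Fix P$ is a star}

We show that $P=U$. By duality assume that $x$ is the only point fixed by $P$. Then $p\mid s$, so $p\nmid v$ and we may take $U\leq T_x$. Now $N_G(U)$ fixes $x$, so $T_x$ is parabolic. Distinct points have distinct stabilisers in $T$, and we identify points with residues in the building of $T$.

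Since $s+1\geq4$, two points $y,z$ on $L$ have the same type $J$. Choose chambers $C\in y$ and $D\in z$ at least possible distance, and let $\sigma\neq1$ be their Weyl distance. Any two $J$-residues containing chambers at distance $\sigma$ form a pair in the $T$-orbit of $(y,z)$, and so are collinear points.

Suppose that $\sigma$ has a reduced expression of length at least $2$, beginning with $r$ and ending with $r'$. Then $r,r'\notin J$. Take a gallery of this type from $C$ to $D$. We may replace $C$ by a third chamber $C_1$ in the first panel, or $D$ by a third chamber $D_1$ in the last panel, or both, and the distance remains $\sigma$. The corresponding points $y_1\neq y$ and $z_1\neq z$ give a circuit $y,z,y_1,z_1$ of collinear points. These must lie on one line, so $y$ is collinear with $y_1$.

We may therefore assume that $\sigma=r$. The chambers of an $r$-panel then give distinct, pairwise collinear points. The stabiliser of the panel fixes the line through them. So a Sylow $p$-subgroup of $T$ fixes a line as well as a point. It thus fixes a flag, and $P=U$.

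\subsection{Case: $P=U$}

By Tits' Lemma we have $X\leq T_x\leq R_J$ and $Y\leq T_L\leq R_K$, where $X=O^{p'}(R_J)$ and $Y=O^{p'}(R_K)$. As $X\lhd G_x$ and $Y\lhd G_L$, we have $J\neq K$.

Suppose that $K\subset J$. Then $Y$ fixes $x$, and hence all points on $L$. Two of these points have stabilisers of the same type $J'$. Then $O^{p'}(R_{J'})$ fixes $L$, although its order is $|X|>|Y|$. This is impossible. By duality there exist $\alpha\in J\setminus K$ and $\beta\in K\setminus J$.

The corresponding reflections have representatives $n_\alpha\in X\setminus B$ and $n_\beta\in Y\setminus B$ which satisfy the braid relation. By Lemma \ref{l:girth}(a) the edge $\alpha\beta$ of the diagram has label at least $6$. So $T$ is $G_2(q)$, ${}^3D_4(q)$ or ${}^2F_4(q)$, with $J=\{\alpha\}$ and $K=\{\beta\}$.

Now $G_x$ preserves types. If $U$ fixed a second line through $x$ then $Y$ would fix it, and so would fix $x$. With the dual argument, this shows that $\Fix U$ is a single flag. Hence $N_G(U)\leq B$, so $T_x=R_J$, $T_L=R_K$ and $G=TB$. Thus $\Gamma$ is the building of $T$, and Proposition \ref{p:sylow} is proved.

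\section{$P$ is a unipotent radical}\label{s:radical}

\begin{proposition}\label{p:radical}
If $\Fix P$ is a subhexagon and $1<P<U$, then $P\neq O_p(N_T(P))$.
\end{proposition}

Suppose otherwise, so that $P=U_J$ with $\emptyset\neq J\neq\Pi$. Let $K$ consist of $J$ and all nodes not adjacent to $J$. Then $K\neq\Pi$.

\begin{lemma}\label{l:over}
For $y\in\{x,L\}$, either $G_y$ normalises $R_K$, or $T_y$ contains an $R_J$-conjugate of $U_\gamma$, where $\gamma$ is the highest root of a component of $J$.
\end{lemma}
\begin{proof}
Suppose that some $G_y$-conjugate of $U_J$ has type $J'\neq J$. After conjugating in $T_y$, it lies with $U_J$ in a Sylow $p$-subgroup of $T$, which is $R_J$-conjugate to $U$. The second alternative then holds for any component of $J$ not contained in $J'$.

Otherwise weak closure gives $G_y=T_yN_{G_y}(U_J)$, and the first alternative holds if $T_y\leq R_K$. So let $\mathcal R$ be the residue with stabiliser $R_J$, and choose $h\in T_y\setminus R_K$ with $\mathcal R^h$ as near as possible to $\mathcal R$. Take a shortest gallery between them, and label roots using its first chamber and an apartment containing it.

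The first wall crossed belongs to a simple root $\alpha\notin J$, and by minimality it cuts neither residue. Hence $U_\alpha\leq U_J$ and $U_{-\alpha}\leq U_J^h$. So $T_y$ contains a representative $n_\alpha$ of the reflection $s_\alpha$. If $\alpha\in K$ then $hn_\alpha$ contradicts the choice of $h$. Thus $\alpha$ is adjacent to a component of $J$, with highest root $\gamma$ say. Then $U_{s_\alpha\gamma}\leq U_J$, and conjugating by $n_\alpha$ gives $U_\gamma\leq T_y$.
\end{proof}

Suppose that the second alternative holds for both $x$ and $L$. If the components are the same, then $PU_\gamma$ fixes a point and a line, and hence a flag. This is impossible. If they differ, we obtain $g\in G_x\setminus B$ and $h\in G_L\setminus B$ with $[g,h]\in P$, contrary to Lemma \ref{l:girth}(a).

By duality we may assume that $G_x$ normalises $V=U_K$. As $1\neq V\leq P$, the group $V$ fixes every line through $x$. Since $N_G(P)$ normalises $V$, the same holds at each point of $\Fix P$. So $\Fix V$ is a proper subhexagon of order $(s_1,t)$, and $s_1^2t\leq s$. Let $v_1$ be its number of points.

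The Bruhat decomposition gives $|T:R_K|\leq\prod(1+|U_\alpha|)\leq|V|^{1.6}$, where the product is over the root groups in $V$. Every point is fixed by a $G$-conjugate of $V$, so
\begin{equation}\label{e:rad}
v/v_1\leq3|V|^{1.6}.
\end{equation}

If $V$ is semiregular on the points of $L$ outside $\Fix V$, then $|V|$ divides $s-s_1$. If not, a non-trivial subgroup fixes a subhexagon of order $(s_2,t)$ with $s_1<s_2<s$. Lemma \ref{l:fix}(c) gives $s_1^2t\leq s_2$ and $s_2^2t\leq s\leq t^3$, so $(s_1,s_2,s)=(1,t,t^3)$. In this exceptional case $p\mid t-1$ and $|V|\leq(t^3-1)_p(t^3-t)_p<3s$.

We now contradict (\ref{e:rad}).
\begin{itemize}
\item Suppose that $s_1=1$. Then $v/v_1>(s+1)s^2/3$. This exceeds $3(s-1)^{1.6}$ for $s\geq3$, and exceeds $3(3s)^{1.6}$ for $s\geq27$.
\item Suppose that $s_1\geq2$ and $u<16$. Then $s_1t$ is a square with $6\leq s_1t\leq u$. So $s_1=t=3$ and $s=27$. Now $v/v_1=511$ while $|V|\leq8$.
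\item Suppose that $s_1\geq2$ and $u\geq16$. We have $v/v_1\geq A(s+1)/(s_1+1)$, with $s_1\leq\sqrt u$ and $s\leq u^{3/2}$. So (\ref{e:rad}) gives $u^2-u+1<3(\sqrt u+1)u^{0.9}$, which is false.
\end{itemize}
Proposition \ref{p:radical} is proved.

\section{$P$ is not a unipotent radical}\label{s:nonradical}

\begin{proposition}\label{p:nonradical}
If $\Fix P$ is a subhexagon and $1<P<U$, then $p\geq7$, $p\mid\Phi$ and case (ii) of Theorem B holds.
\end{proposition}

By Proposition \ref{p:radical}, the flag-transitive group induced by $N_G(P)$ on $\Fix P$ has a non-trivial normal $p$-subgroup. By Theorem \ref{t:frame}, $\Fix P$ is not thick. If it is an ordinary hexagon then the induced group is dihedral of order $12$, and $p\leq3$.

If $\Fix P$ is the double of a plane of order $n$, then the normal subgroup is not generated by a polarity. Indeed a polarity has an absolute point, so it cannot commute with a flag-transitive group. Thus $p=n^2+n+1$ by Lemma \ref{l:kantor}.

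\begin{lemma}\label{l:bs}
Suppose that $p\nmid\theta$ and that $W=Z\cap P\neq1$. Then $W\not\leq O_p(T_y)$ for some $y\in\{x,L\}$, and $A\leq c\kappa|U:P|$, with $\kappa$ as in Lemma \ref{l:root}.
\end{lemma}
\begin{proof}
Since $\Fix W$ is a proper subhexagon, $W$ moves a neighbour of $y$ for some $y\in\{x,L\}$. The orbits of $O_p(T_y)$ on these neighbours have equal length, which is $1$ as $p\nmid\theta$. So $W\not\leq O_p(T_y)$. By Baer--Suzuki, some $T_y$-conjugate of $Z$ is opposite to $Z$. Apply Lemma \ref{l:root} with $\phi=1/A$, noting that $|y^Q|\leq|U:P|$.
\end{proof}

\subsection{Case: $p=3$}

Here $s\equiv t\equiv1\pmod3$, so $3\nmid\theta$, $|U:P|=3$ and $A\geq13$. If $T\neq PSL(2,q)$ then $Z\leq[U,U]\leq P$ and $c\kappa<3$. If $T=PSL(2,q)$ then $q\geq27$ and $c\kappa<4$. Both contradict Lemma \ref{l:bs}.

\subsection{Case: $p=2$}

Here $s$ and $t$ are odd. An involution fixes a flag, and each of its fixed vertices has an even number of fixed neighbours. So every involution is planar.

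Let $z$ be an involution in $Z$. By Lemmas \ref{l:fix}(b) and \ref{l:baer}(b), $z$ has conjugates $g\in G_x\setminus B$ and $h\in G_L\setminus B$. For any such pair $gh$ has order at least $6$, by Lemma \ref{l:girth}(a). So $g$ and $h$ lie in opposite conjugates of $Z$, and $q\geq8$.

For $y\in\{x,L\}$ choose Sylow $2$-subgroups $S^y$ of $T_y$ and $U^y$ of $T$ with $P\leq S^y\leq U^y$. Let $Z^y$ be the $T$-conjugate of $Z$ central in $U^y$, and put $W^y=Z^y\cap T_y$.

We claim that $|Z^y:W^y|\leq2$. If not, then $Z^y$ induces a four-group on $\Fix P$, so the normal subgroup $N_T(P)$ induces the whole dihedral group. Then $S^y>P$, and $S^y$ fixes only $y$ and possibly its opposite vertex in $\Fix P$. As $Z^y$ centralises $S^y$, the claim follows. Thus $|W^y|\geq4$ and $c\kappa\leq2.3\cdot\frac73<5.4$.

Suppose that $W^x$ fixes all lines through $x$. Then $\Fix z$ is irregular by Lemma \ref{l:baer}(b), and each involution in $W^x$ fixes exactly two points of $L$. Being abelian, $W^x$ fixes two points of $L$ and is semiregular on the rest. So $s\equiv1\pmod4$, and the orbits of $O_2(T_L)$ on $L$ have length at most $2$. Hence $W^x\not\leq O_2(T_L)$. Baer--Suzuki and Lemma \ref{l:root}, applied to $L$, give
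$$\frac{\Phi}{s+2}\leq5.4\,|U:P|\leq10.8(t+1).$$
Since $s\geq5$ this implies that $u^4<21u^2$, whereas $u\geq5$. So $W^x$ moves a line through $x$, and dually $W^L$ moves a point on $L$.

Replace $Z^x$ by a $G_x$-conjugate and $Z^L$ by a $G_L$-conjugate, so that neither $W^x$ nor $W^L$ lies in $B$. Then $Z^x$ and $Z^L$ are opposite. Put $k=|T:T_L|_2$. The orbit of $x$ under $U^L$ has length at most $k(s+1)$. So Lemma \ref{l:root}, applied to $x$, gives
\begin{equation}\label{e:two}
\Phi\leq5.4\,kf_P,
\end{equation}
where $z$ fixes $f_P$ points. Here $k$ divides $t+1$. It also divides the number of lines fixed by $z$, since $U$ permutes them. The dual statements hold too.

Suppose that $\Fix z$ is regular, of order $(s_1,t_1)$. Then $k\mid t_1+1$, and (\ref{e:two}) gives
$$A\leq5.4\,k(s_1+1)\leq10.8(u+1).$$
So $u\leq11$. If $u$ is prime then $s=t=u$, contrary to Lemma \ref{l:baer}(a) and (b). So $u=9$ and $A=73$. Up to duality, either $s=t=9$ and $s_1\leq3$, or $(s,t)=(3,27)$ and $s_1=1$. In both cases $k(s_1+1)\leq8$, a contradiction.

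Thus $\Fix z$ is irregular. By duality assume that $t\leq s$. Then
$$\Phi\leq5.4\,(t+1)_2(s+1)(t+2)\leq12(u+1)u^2.$$
Again $u\leq11$, so $s=t$ or $(s,t)=(27,3)$. The first inequality leaves only $s=t\in\{3,7\}$.

By Lemma \ref{l:baer}, every involution now fixes an irregular subhexagon with $s_1=t_1=s$. Counting orbits on points, we see that the order of an elementary abelian $2$-subgroup divides $v-(s+1)(s+2)$, and so is at most $16$. Since $q\geq8$, the group $T$ is one of
$$PSL(2,8),\quad PSL(2,16),\quad PSU(3,8),\quad PSU(3,16),\quad {}^2B_2(8).$$
In no case does $43$ divide $|\Aut T|$, so $s\neq7$. If $s=3$ then $13$ divides $|G|$, so $T={}^2B_2(8)$. But then $5$ divides $|G|$, contrary to Lemma \ref{l:small}(a).

\subsection{Case: $p=n^2+n+1$}

By duality assume that $\Fix P$ has order $(n,1)$. Then $s\equiv n$ and $t\equiv1$ modulo $p$. So $p\geq7$, $p\mid\Phi$, $p\nmid\theta$ and $t\geq p+1$. Suppose that (ii) fails. Then $\gcd(s,t)>1$ and
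$$|U:P|\leq\Phi_p\leq\omega:=u+\sqrt u+1.$$
The group $ZP/P$ is semiregular on the $2(n+1)p$ flags of $\Fix P$, so $W=Z\cap P$ has index at most $p$ in $Z$.

If $W=Z$ then Lemma \ref{l:bs} gives $A\leq\frac{49}{36}\omega$. This is false, as $u\geq5$. So $|Z:W|=p$.

Suppose that $T=PSL(2,q)$, so that $P=W$. By Lemma \ref{l:bs}, $P$ is not normal in some $T_y$. By Dickson's list of subgroups, $q/p$ is the order of a subfield. So $q=p^2$ and $T_y\geq PSL(2,p)$. Then $\Phi$ divides $p(p^2+1)/2$, although $\Phi>n^2(p+1)^2$. This is impossible.

Thus $Z\leq[U,U]$, so $p^2\leq|U:P|\leq\omega$ and $u\geq42$. If $W\neq1$ then $\kappa\leq p+1\leq\sqrt u+2$. Lemma \ref{l:bs} then gives $A\leq\frac{49}{36}(\sqrt u+2)\omega$, which is false.

Hence $W=1$ and $q=p$, and $Q$ is extraspecial, of order $p^{2k+1}$ say. As $P\cap Q$ avoids the centre, it has order at most $p^k$. So $p^{k+1}\leq\omega$, and for $1\neq g\in Z$ we have
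\begin{equation}\label{e:ng}
n_g\leq c(p-1)p^{2k+1}\leq\tfrac76\omega^2.
\end{equation}

Suppose that $g$ fixes a flag. Each fixed line has at least $n+1$ fixed points, and each fixed point is on at least two fixed lines. So $\Fix g$ is a regular subhexagon, with at most $2(u+1)(u^2+u+1)$ flags. Applying (\ref{e:gill}) to flags gives $n_g\geq(u^3+1)/2$, contrary to (\ref{e:ng}).

So $g$ fixes no flag and, as $p\nmid\theta$, no vertex. Put $d_i=\tr(gD_i)$. By (\ref{e:benson}), $d_1\neq0$. If $y$ is collinear with $y^g$, then each of the other $s-1$ points of their line is at distance $4$ from its image, with midpoint $y^g$. Hence $d_2\geq(s-1)d_1$. Choose $w$ with $p\mid A_w$. By (\ref{e:poly}) and Corollary \ref{c:div}(b),
$$A_w(\theta+2w)=d_2-(s-1)d_1+\lambda_wd_1\geq ud_1.$$
Lemma \ref{l:count} now gives $n_g\geq\theta\Phi/d_1>uA$, again contrary to (\ref{e:ng}). Proposition \ref{p:nonradical} is proved.

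\section{$P=1$}\label{s:trivial}

\begin{proposition}\label{p:trivial}
If $P=1$ then $p\geq7$, $p\mid\Phi$ and case (i) of Theorem B holds.
\end{proposition}

By Lemma \ref{l:inv}, $T_B$ has even order, so $p$ is odd. Note that $|U|$ divides $\theta\Phi$.

\subsection{Case: $T\neq PSL(2,q)$}

The order formulae give $|\Aut T|<2e|U|^3/q$ for $PSL(3,q)$ and $PSU(3,q)$, and $|\Aut T|<e|U|^3/q^2$ for the other groups.

Suppose that $p\geq5$. If $|U|\leq\theta$ then $|G|\geq2\theta\Phi>\frac23|U|^3$, contrary to these bounds. So $\theta_p\Phi_p>\theta>u^2$. Since $\Phi_p\leq A_{-u}<\theta$, the prime $p$ divides both $\theta$ and $\Phi$. Hence $p\geq7$ and (i) holds.

Suppose that $p=3$. Then $|U|\leq3\theta_3$, so the odd part of $|G|$ is at least $\theta_3\Phi>|U|^3/81$. Now $|\Aut T|$ is divisible by $32$ for $PSL(3,q)$ and $PSU(3,q)$, by $8$ for ${}^2G_2(q)$, and by $16$ otherwise. The bounds leave only $PSL(3,q)$ and $PSU(3,q)$ with $q\in\{3,9\}$. Lemma \ref{l:small}(b) excludes all but $PSL(3,9)$. For that group Lemma \ref{l:small}(c) gives $s=t\leq4$, contrary to $|U|\leq3\theta_3$.

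\subsection{Case: $T=PSL(2,q)$}

Here $q\geq7$ and $|G|$ divides $eq(q^2-1)$.

\begin{lemma}\label{l:psl}
$T_B$ contains more than one involution.
\end{lemma}
\begin{proof}
Suppose that $z$ is the only one. By Lemma \ref{l:frattini} the soluble group $C_G(z)$ is flag-transitive on $\Fix z$. By Theorem \ref{t:frame} and Lemma \ref{l:kantor}, $\Fix z$ is a star, an ordinary hexagon or the double of a plane of even order. The last two contradict Lemma \ref{l:baer}(c). So, up to duality, each involution of $T$ fixes exactly one point. Then $T_x$ is strongly embedded in $T$. But $PSL(2,q)$ has no such subgroup for odd $q>5$.
\end{proof}

Thus $|B|\geq4$, and neither $T_x$ nor $T_L$ lies in a Borel subgroup. Put $q_y=|T_y|_p$. By Dickson's list, if $q_y>3$ then $PSL(2,q_y)$ is normal in $T_y$. There are four possibilities for $p$.

\medskip\noindent{\bf $p$ divides $u$.}
Say $p\mid s$. Then each point is fixed by a Sylow $p$-subgroup, while $p\nmid|T_L|$. Two points on $L$ give distinct Sylow subgroups. These contain non-trivial elements $g,h$ whose product has trace zero. So $(gh)^2=1$, contrary to Lemma \ref{l:girth}(b).

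\medskip\noindent{\bf $p$ does not divide $u\Phi$.}
Then $q\mid\theta$, so $\Phi>q^2/3$. Corollary \ref{c:div}(c), applied to an element of order $p$, shows that $\Phi$ divides $q^2-1$. As $\Phi$ is odd, this is impossible.

\medskip\noindent{\bf $p=3$ divides $\Phi$.}
Since $q>3$ we have $s\equiv t\equiv2\pmod3$. By Lemma \ref{l:small}(b) and (c), $q\geq243$. A $3'$-subgroup of $PSL(2,q_y)$ has order at most $q_y+1$, so the $3'$-part of $|T_y:T_B|$ is at least $q_y/3$. Also $q/q_x\leq3(s+1)_3$ and $q/q_L\leq3(t+1)_3$. Hence
$$\theta\geq\theta_3q_xq_L/9\geq q^2/81.$$
Then $eq^3>|G|\geq4\theta\Phi>q^6/81^3$, which is false for $q\geq243$.

\medskip\noindent{\bf $p\geq7$ divides $\Phi$.}
Say $p\mid A_w$. The prime $p$ does not divide both $s+1$ and $t+1$, so assume that $p\nmid t+1$. Then $q/q_L$ divides $b$, and hence divides $A_w$.

Suppose that $q_L=1$, and write $A_w=jq$ with $j$ odd. From $eq^3>4\theta\Phi>2A_w^3$ we get $e>2j^3$. So $e\geq3$ and $j^2<e$. Moreover $u>7^{e/2}-1>5e+1$. Now $A_{-w}$ divides $e(q^2-1)$, and
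$$j^2(q^2-1)=A_w^2-j^2\equiv-(4w+4+j^2)\pmod{A_{-w}}.$$
The right side is odd, and so non-zero. Thus $A_{-w}\leq e(4u+4+e)<5eu<u(u-1)$, which is absurd.

So $q_L\geq7$ and $p\mid s+1$. If (i) fails then $q\leq u^2$ and $q\leq q_Lu$. Hence
$$eq^3>|G|\geq b\,|PSL(2,q_L)|>u^4q_L^3\geq uq^3.$$
This gives $e>u$, contrary to $7^e\leq u^2$. Proposition \ref{p:trivial} is proved.

\medskip
Theorem B follows from Theorem \ref{t:frame} and Propositions \ref{p:alt}, \ref{p:sylow}, \ref{p:nonradical} and \ref{p:trivial}.

\section{$s$ and $t$ are powers of a common integer}\label{s:A}

Suppose that $\Gamma$ is a counterexample to Theorem A, and let $p\geq7$ be the prime given by Theorem B. It divides $\Phi$ and $(s^2-1)(t^2-1)=\Phi-m$. So it divides $m$ but not $st$. If $s=t$ then $m=3s^2$, a contradiction. By duality we may assume that $s>t$.

Write $s$ and $t$ as powers of an integer $y$ which is not itself a proper power. Since $st$ is a square, we have $s/t=a^2$, where $a=y^i$ and $u=y^j$ for integers $0<i<j$. Now $m=t^2(a^4+a^2+1)$ divides $s^3\Phi$, because $s^3\Phi/m$ is the nullity of $M$. So $a^4+a^2+1$ divides $\Phi$.

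It follows that $a^4+a^2+1$ divides $y^{6i}-1$ and $y^{6j}-1$, and hence $y^{6\gcd(i,j)}-1$. This forces $i\mid j$. Thus
$$u=a^k,\qquad s=a^{k+1},\qquad t=a^{k-1}$$
for some $k\geq2$. Also $k\neq3$, since otherwise $\Phi\equiv3\pmod{a^4+a^2+1}$.

As $p\mid a^4+a^2+1$, the element $a^2$ has order $3$ modulo $p$. Put $\pi=(a^6-1)_p$. Then $\pi$ divides one of $a^2\pm a+1$, and $(a^{6r}-1)_p=\pi r_p$ for all $r\geq1$. Since $p$ divides at most one of $s+1$ and $t+1$, we have
$$\Phi_p\leq\pi k_p,\qquad\theta_p\leq\pi\max\big((k-1)_p,(k+1)_p\big).$$

Suppose that $k\geq4$. Then $\pi<a^3$, and the $p$-parts of $k-1$, $k$ and $k+1$ are at most $2^{k-3}$. So $\theta_p,\Phi_p<u$. As $\gcd(s,t)>1$, both (i) and (ii) fail.

Finally suppose that $k=2$. Then $\Phi_p\leq\pi\leq u+\sqrt u+1$, so (ii) fails. If $p$ divides $\theta=(a+1)^2(a^2-a+1)$ then $\pi$ divides $a^2-a+1$. So $\theta_p,\Phi_p<u$, and (i) fails too.

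This completes the proof of Theorem A.

\end{document}
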